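\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
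\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title[Matrix coefficients and LI-functors]{Matrix coefficients and the
composition of Lagrangian-invariant functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that Lagrangian-invariant kernels
on abelian varieties compose, up to a shift, in the same way as the underlying
generalized Lagrangian correspondences. The proof rests on an orthogonality
relation for the matrix coefficients of invariant sheaves, which also yields
the classification of these sheaves. It works in every characteristic and
involves no reduction to general position. We also compute the shift in all
cases, and recover the decomposition of the composed functor in characteristic
zero.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
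\medskip

For an abelian variety $A$, the points $x$ of $X_A=A\times\hat A$ act on
$D^b(A)$ by functors $T_x$, composed of a translation and a twist by a line
bundle. These functors obey Heisenberg commutation relations. Extending Mukai's
theory of semihomogeneous bundles \cite{Muk}, Polishchuk \cite{P} attached a
coherent sheaf $S_{Z,\al}$ on $A$ to every \emph{generalized Lagrangian pair}
$(j:Z\to X_A,\al)$. In particular, a generalized Lagrangian correspondence
$(L,\al)$ from $X_A$ to $X_B$ defines a kernel $S_{L,\al}$ on $A\times B$. The
main theorem of that paper \cite[Thm.~3.2.11]{P} states that
\[
S_{L,\al}\circ_B S_{M,\be}\simeq S_{M\circ L,\,\be\circ\al}[\la]
\quad\text{for some }\la\in\Z,
\]
provided that $L\times M\to X_B$ is surjective. We reprove this theorem,
together with the existence and uniqueness of the sheaves appearing in it
(see Theorems \ref{main-thm} and \ref{inv-thm}). We use the definitions of
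\cite{P}, but none of its results.

In \cite{P} both statements are first established in general position. There
the sheaves are vector bundles, described through representations of finite
Heisenberg group schemes, and the convolution is identified by means of the
index theorem and a count of ranks. The general case is then reached by choosing
auxiliary transversal Lagrangians, applying the intertwining equivalences of
\cite{P-sym}, and twisting by autoequivalences. We know of no other proof of the
convolution theorem; the sequel \cite{P-ph} quotes it from \cite{P}. The sheaves
associated with Lagrangian subvarieties have been studied further by de Jong and
Olsson \cite{dJO} and by Lane \cite{Lane}, on the basis of Mukai's theory.

We work instead with the \emph{matrix coefficient} $\MM(F,G)\in D^b(X_A)$ of two
objects of $D^b(A)$, whose fiber at $x$ is $R\Hom(F,T_xG)[\dim A]$. The proof
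consists of three observations. First, $\MM(K,K)$ is multiplicative under the
convolution of arbitrary kernels $K$. Second, a nonzero sheaf $S$ is determined
among all objects of $D^b(A)$, up to a shift, by $\MM(S,S)$. Third,
\[
\MM(S_{Z,\al},S_{Z,\al})\simeq j_*\al^{-1}.
\]
The last formula is obtained by integrating the commutation relation over $Z$.
It turns the convolution of kernels into the fiber product of correspondences,
and the theorem follows. The position of the Lagrangians relative to
$0\times\hat A$ plays no role, and none of the tools listed in the previous
paragraph is needed.

The closest precedent for this method is Orlov's paper \cite{O}. Up to signs and
twists, $\MM(F,G)$ corresponds to $F^\vee\boxtimes G$ under his equivalence
between $D^b(X_A)$ and $D^b(A\times A)$. When $K$ is the kernel of an
equivalence, $\MM(K,K)$ is essentially his object $\mathcal J(K)$. He shows that
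it is a line bundle on the graph of an isomorphism, that this isomorphism depends
functorially on $K$, and that $K$ is a shifted sheaf
\cite[Thm.~2.10, Prop.~2.15, Prop.~3.2]{O}. Our first two observations adapt
these ideas to noninvertible kernels. The third is modeled on the orthogonality
relations for the real Heisenberg group and on von Neumann's averaging proof of
the uniqueness of the Schr\"odinger representation (see \cite{vN} and
\cite[Ch.~1]{Fo}). Lemma \ref{count-lem} is a variant of a familiar argument
about theta groups \cite[Sec.~23]{Mum}.

Section \ref{prelim-sec} lists the classical facts that we use and introduces
matrix coefficients. Section \ref{inv-sec} contains the orthogonality relation
and the classification of invariant sheaves. The proof of the main theorem is
completed in \ref{conv-sec}. The last two subsections are complements. In
\ref{shift-sec} we give a formula for $\la$, which in \cite{P} is made explicit
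only in general position. In \ref{dec-sec} we decompose the convolution into
simple summands in characteristic zero.

\medskip
\noindent
{\it Notation and conventions}: The field $k$ is algebraically closed, of any
characteristic, and schemes are of finite type over $k$. Pull-backs,
push-forwards, tensor products and duals $F^\vee$ are derived. A \emph{sheaf}
is a coherent sheaf placed in degree $0$. A \emph{group} is a proper commutative
group scheme, possibly disconnected or nonreduced. For a group $Z$, the reduced
neutral component $Z_0$ is an abelian variety, $\pi_0(Z)=Z/Z_0$ is finite, and
$|\pi_0(Z)|$ is its order as a group scheme. The normalized Poincar\'e bundle of
any abelian variety is denoted by $\PP$, and we put $g_A=\dim A$. For a line
bundle $\al$ on a group,
$\La(\al)_{z,z'}=\al_{z+z'}\ot\al_z^{-1}\ot\al_{z'}^{-1}$.

\section{Preliminaries}\label{prelim-sec}

\subsection{Integrals and kernels}

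We write $K_{f(t)}$ for the pull-back $f^*K$, and $\int_{y\in Y}$ for the
push-forward along the projection that forgets a variable $y$ in a proper scheme
$Y$. A formula with free variables always means an isomorphism in the derived
category of the product of the schemes in which these variables live. Since
projections are flat, integrals commute with substitutions in the free
variables. They also commute with each other and satisfy the projection formula.
In this notation the convolution of $K\in D^b(A\times B)$ and
$K'\in D^b(B\times C)$ is
\[
(K\circ_B K')_{u,w}=\int_{v\in B}K_{u,v}\ot K'_{v,w}.
\]
It is the kernel of the composition $\Phi_{K'}\circ\Phi_K$ of the Fourier--Mukai
functors.

Let $\de$ denote the structure sheaf of the origin of an abelian variety $D$. A
surjective homomorphism $q:Y\to D$ from a group is faithfully flat, so
$\de(q(y))$ is the structure sheaf of $\ker q$. By \cite[Sec.~13]{Mum},
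\begin{equation}\label{delta-eq}
\int_{u\in D}\PP_{u,\xi}\simeq\de(\xi)[-g_D],\qquad
\int_{\xi\in\hat D}\PP_{u,\xi}\simeq\de(u)[-g_D].
\end{equation}
These formulas imply that the Fourier transform is an equivalence \cite{Muk-FM}.
Since $\omega_D$ is trivial, relative Serre duality for a perfect complex $Q$
takes the form
\begin{equation}\label{Serre-eq}
\Bigl(\int_{u\in D}Q\Bigr)^\vee\simeq\int_{u\in D}Q^\vee[g_D].
\end{equation}
We also use the Krull--Schmidt theorem for sheaves on a projective variety
\cite{At}. In particular, $F^{\oplus n}\simeq G^{\oplus n}$ with $n>0$ implies
$F\simeq G$.

\subsection{Extensions by $\G_m$}\label{ext-sec}

Every group $Z$ embeds into an abelian variety. For finite groups this is
\cite[Thm.~3.1.1]{BBM}. In general, if $n$ kills $\pi_0(Z)$, then
$Z=(Z_0\times Z[n])/H$ for some subgroup $H$, and an embedding
$Z[n]\subset D$ gives $Z\subset(Z_0\times D)/H$.

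By an \emph{extension} we mean a commutative extension by $\G_m$, viewed as a
line bundle with a multiplication. Trivializations of extensions are required to
be multiplicative. The Barsotti--Weil theorem \cite[Thm.~18.1]{Oort} says that
for an abelian variety $D'$ and a scheme $T$, every extension of $D'_T$ is
uniquely isomorphic to $\PP_{\cdot,\zeta}$ for a unique $\zeta\in\hat D'(T)$.

\begin{lem}\label{ext-lem}
Let $0\to Z\to D\xrightarrow{q}D'\to0$ be an exact sequence of groups, where
$D'$ is an abelian variety, and let $E$ be an extension of $D_T$. Consider the
pairs $(\zeta,\sigma)$, where $\zeta\in\hat D'(T)$ and $\sigma$ is a
trivialization of $E\ot q^*\PP_{\cdot,\zeta}$. Restriction to $Z_T$ is a
bijection from the set of such pairs to the set of trivializations of
$E|_{Z_T}$.
\end{lem}

\begin{proof}
A trivialization of $E|_{Z_T}$ is a lifting $s:Z_T\to E$ of $Z_T$ to a subgroup
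of $E$. Passing to $E'=E/s(Z_T)$, we see that it amounts to an extension $E'$ of
$D'_T$ together with an isomorphism $E\simeq q^*E'$. Now write
$E'=\PP_{\cdot,\zeta}^{-1}$ by the Barsotti--Weil theorem.
\end{proof}

\subsection{Matrix coefficients}\label{mc-sec}

Let $A$ be an abelian variety of dimension $g$, and let $X=X_A=A\times\hat A$.
For points $x=(a,\xi)$ and $x'=(a',\xi')$ of $X$, with values in any scheme, put
\[
(T_xF)_u=F_{u+a}\ot\PP_{u,\xi},\qquad \BB_{x,x'}=\PP_{a,\xi'},\qquad
\EE_{x,x'}=\BB_{x,x'}\ot\BB_{x',x}^{-1}.
\]
The biextension structure of $\PP$ gives
\begin{equation}\label{comm-eq}
T_xT_{x'}\simeq\BB_{x,x'}\ot T_{x+x'}\simeq\EE_{x,x'}\ot T_{x'}T_x.
\end{equation}
We identify $X$ with $\hat X$ by the isomorphism $x\mapsto\EE_{\cdot,x}$.

\begin{defi}
The \emph{matrix coefficient} of $F,G\in D^b(A)$ is the object of $D^b(X)$ given
by
\[
\MM(F,G)_x=\int_{u\in A}F_u^\vee\ot(T_xG)_u\,[g].
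\]
We abbreviate $\MM(F,F)$ to $\MM(F)$.
\end{defi}

Integrating over $\xi$ by means of \eqref{delta-eq}, we get the inversion
formula
\begin{equation}\label{inv-eq}
\int_{\xi}\MM(F,G)_{(v-u,\xi)}\ot\PP^{-1}_{u,\xi}\simeq
\int_{u'}F^\vee_{u'}\ot G_{u'+v-u}\ot\de(u'-u)\simeq F_u^\vee\ot G_v.
\end{equation}
Thus $\MM(F,G)$ determines $F^\vee\boxtimes G$. In particular, it vanishes only
if $F=0$ or $G=0$.

\begin{lem}\label{rec-lem}
Let $S$ be a nonzero sheaf on $A$ and let $K\in D^b(A)$. If
$\MM(K)\simeq\MM(S)$, then $K\simeq S[\la]$ for some $\la\in\Z$.
\end{lem}

\begin{proof}
By \eqref{inv-eq}, $K^\vee\boxtimes K\simeq S^\vee\boxtimes S$. Choose a closed
point $u$ in the support of $S$, and let $V$ and $W\ne0$ be the derived fibers
of $K$ and $S$ at $u$. Restricting to $(u,u)$ and to $\{u\}\times A$ we find
\[
V^*\ot V\simeq W^*\ot W,\qquad V^*\ot K\simeq W^*\ot S.
\]
Define the width of a nonzero complex as the difference between the highest and
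the lowest degree of its cohomology. Widths add when we tensor with a graded
vector space. By the first isomorphism, $V$ and $W$ have the same width and the
same total dimension $r$. By the second, $K$ then has width zero, so
$K=S'[\la]$ for a sheaf $S'$. Taking the direct sum of all cohomology sheaves in
the second isomorphism, we get $S'^{\oplus r}\simeq S^{\oplus r}$. Hence
$S'\simeq S$.
\end{proof}

\section{Invariants of generalized Lagrangian pairs}\label{inv-sec}

\subsection{Generalized Lagrangian pairs}\label{lag-sec}

We keep the notation of \ref{mc-sec}. For a homomorphism $j:Z\to X$ from a
group, let $Z^\perp$ be the functor whose $T$-points are the pairs $(x,\tau)$,
where $x\in X(T)$ and $\tau$ is a trivialization of the extension
$\EE_{j(\cdot),x}$ of $Z_T$. The kernel of $Z^\perp\to X$ consists of the
characters of $Z$, so it is the Cartier dual $\pi_0(Z)^*$.

Suppose that $\al$ is a line bundle on $Z$ with an isomorphism
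$\La(\al)\simeq(j\times j)^*\BB$ that defines a cube structure on $\al$. We
write this isomorphism as
\[
c_{z,z'}:\al_z\ot\al_{z'}\ot\BB_{j(z),j(z')}\xrightarrow{\ \sim\ }\al_{z+z'}.
\]
Then $c$ is associative, and its commutator
$\tau_{z,z'}=c_{z',z}^{-1}\circ c_{z,z'}$ is a trivialization of
$\EE_{j(z),j(z')}$ that is multiplicative in each variable. This gives a
homomorphism over $X$
\begin{equation}\label{lag-eq}
Z\to Z^\perp:\ z'\mapsto(j(z'),\tau_{\cdot,z'}).
\end{equation}

\begin{defi}\label{lag-def}
We call $(Z,\al)$ a \emph{generalized Lagrangian pair} if \eqref{lag-eq} is an
isomorphism.
\end{defi}

For such a pair, comparing the fibers over $0\in X$ shows that $N=\ker j$ is
finite and that $\tau$ restricts to a perfect pairing
\begin{equation}\label{pairing-eq}
e:\pi_0(Z)\times N\to\G_m.
\end{equation}

The functor $Z^\perp$ has a concrete description. By \ref{ext-sec}, we can embed
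$Z$ into an abelian variety $D$. After replacing $D$ by $X\times D$, we may
assume that $j$ extends to a homomorphism $p:D\to X$. Let $q:D\to D'=D/Z$ be the
projection, and let
\[
\psi:X\times\hat D'\to\hat D
\]
be dual to $(p,q):D\to X\times D'$. Lemma \ref{ext-lem}, applied to
$E=\EE_{p(\cdot),x}$, gives $Z^\perp\simeq\ker\psi$ over $X$. If
$\ker j=\ker(p,q)$ is finite, then $\psi$ is surjective. In this case $Z^\perp$
is therefore the dual of the complex $[D\to X\times D']\simeq[Z\to X]$, and
Definition \ref{lag-def} is the definition of \cite[Sec.~2.2]{P} written in
terms of points.

For the rest of this section we fix a generalized Lagrangian pair $(Z,\al)$ and
put $n=|\pi_0(Z)|$.

\begin{lem}\label{Poisson-lem}
We have $\dim Z=g$ and
$\displaystyle\int_{z\in Z}\EE_{j(z),x}\simeq(j_*\OO_Z)_x[-g]$.
\end{lem}

\begin{proof}
Since $\psi$ is surjective with kernel $Z$, we have
$\dim Z=2g+g_{D'}-g_D=2g-\dim Z$. The structure sheaf of $Z\subset D$ is
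$\de(q(y))\simeq\int_{\zeta}\PP_{q(y),\zeta}[g_{D'}]$. Hence, by
\eqref{delta-eq},
\[
\int_{z\in Z}\EE_{j(z),x}\simeq
\int_{\zeta\in\hat D'}\int_{y\in D}\PP_{y,\psi(x,\zeta)}[g_{D'}]\simeq
\int_{\zeta\in\hat D'}\de(\psi(x,\zeta))[-g].
\]
The last integral is the push-forward to $X$ of the structure sheaf of
$\ker\psi\simeq Z$.
\end{proof}

\subsection{The orthogonality relation}

Put $U_z=\al_z\ot T_{j(z)}$. Combining $c$ with \eqref{comm-eq}, we get
associative isomorphisms $\mu_{z,z'}:U_zU_{z'}\to U_{z+z'}$.

\begin{defi}
An object $F\in D^b(A)$ is \emph{weakly invariant} if there exists an
isomorphism $\phi_z:U_zF\to F$ on $Z\times A$. An \emph{invariant object} is an
object together with such an isomorphism, satisfying
\begin{equation}\label{cocycle-eq}
\phi_z\circ U_z(\phi_{z'})=\phi_{z+z'}\circ\mu_{z,z'}
\end{equation}
on $Z\times Z\times A$ (see \cite[Sec.~2.4]{P}). We write $\Hom_Z$ for the
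morphisms commuting with $\phi$.
\end{defi}

Both $F\mapsto U_zF$ and the pull-back are exact functors from sheaves on $A$ to
sheaves on $Z\times A$. Hence invariant sheaves form an abelian category, with
the usual kernels and cokernels, and the truncations and cohomology sheaves of
an invariant object are invariant.

\begin{prop}\label{orth-prop}
If $F$ and $G$ are weakly invariant sheaves, then $\MM(F,G)$ is a sheaf and
\[
\MM(F,G)^{\oplus n}\simeq\Hom(F,G)\ot j_*\al^{-1}.
\]
\end{prop}

\begin{proof}
Write $\MM=\MM(F,G)$. The integral defining $\MM_x$ does not change if we apply
$U_z$ to both $F$ and $T_xG$, since the line bundles cancel and the variable $u$
is translated. We have $U_zF\simeq F$, and
$U_zT_xG\simeq\EE_{j(z),x}\ot T_xG$ by \eqref{comm-eq}. This gives the first of
the isomorphisms
\[
\MM_x\simeq\EE_{j(z),x}\ot\MM_x\ \text{ on }Z\times X,\qquad
j^*\MM\simeq R\Hom(F,G)\ot\al^{-1}[g]\ \text{ on }Z.
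\]
The second holds because $T_{j(z)}G\simeq\al_z^{-1}\ot G$. Now integrate the
first isomorphism over $Z$. By Lemma \ref{Poisson-lem} and the projection
formula,
\begin{equation}\label{key-eq}
R\Gamma(Z,\OO)\ot\MM\simeq j_*\OO_Z\ot\MM[-g]\simeq j_*j^*\MM[-g]\simeq
R\Hom(F,G)\ot j_*\al^{-1}.
\end{equation}
Since $j$ is finite and $A$ is smooth of dimension $g$, the right-hand side has
cohomology only in degrees $0,\dots,g$. On the left,
$H^0(Z,\OO)=H^0(\pi_0(Z),\OO)$ has dimension $n$, and $H^g(Z,\OO)$ is nonzero
because it surjects onto $H^g(Z_0,\OO)$. So if $\MM$ has cohomology in degree
$i$, then both $i$ and $i+g$ lie in $[0,g]$, which forces $i=0$. It remains to
take the cohomology of \eqref{key-eq} in degree $0$.
\end{proof}

The next lemma will allow us to divide by $n$.

\begin{lem}\label{count-lem}
For invariant sheaves $F$ and $G$ one has
$\dim\Hom(F,G)=n\dim\Hom_Z(F,G)$.
\end{lem}

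\begin{proof}
By \eqref{cocycle-eq}, the rule $z\cdot f=\phi_z\circ U_z(f)\circ\phi_z^{-1}$
defines a representation of $Z$ on $H=\Hom(F,G)$. It factors through
$\pi=\pi_0(Z)$, since $Z_0$ is an abelian variety, and $H^\pi=\Hom_Z(F,G)$.

Let $R$ be the ring of functions on $N=\ker j$, and let $\nu\in N(R)$ be the
universal point. Trivialize the line bundle $\al$ on the finite scheme $N$. Then
$U_\nu$ becomes the identity functor, and $\theta=\phi_\nu$ becomes an
automorphism of $G\ot R$. By the definition of the pairing \eqref{pairing-eq},
$\mu_{z,\nu}=e(z,\nu)\mu_{\nu,z}$. Applying \eqref{cocycle-eq} to $(z,\nu)$ and
to $(\nu,z)$, we get $\phi_z\circ U_z(\theta)=e(z,\nu)\,\theta\circ\phi_z$.
Thus composition with $\theta$ is an $R$-linear automorphism of $H\ot R$ such
that
\[
z\cdot(\theta\circ f)=\theta\circ\bigl(e(z,\nu)\,z\cdot f\bigr).
\]
As $e$ is perfect, every representation $V$ of $\pi$ is an $R$-module on which
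$z$ acts as $e(z,\nu)$. Tensoring over $R$ with $V$, we obtain an automorphism
of $H\ot V$ that carries the diagonal action of $\pi$ to the action on $H$
alone. Therefore $(H\ot V)^\pi\simeq H^\pi\ot V$. Take $V=H^0(\pi,\OO)$, which
has dimension $n$. Then the left-hand side is the space of equivariant maps
$\pi\to H$, and so is isomorphic to $H$.
\end{proof}

By the Krull--Schmidt theorem, these two results give the \emph{orthogonality
relation} for invariant sheaves:
\begin{equation}\label{orth-eq}
\MM(F,G)\simeq\Hom_Z(F,G)\ot j_*\al^{-1}.
\end{equation}

\subsection{The generating sheaf}\label{gen-sec}

Invariant objects can be produced by averaging. Write $j(z)=(a(z),\xi(z))$. For
$u\in A(k)$ set
\[
I_u=\int_{z\in Z}U_{-z}\OO_u\in D^b(A).
\]
The isomorphism $\mu_{z',-z}$, followed by a translation of the variable $z$,
makes $I_u$ an invariant object; the condition \eqref{cocycle-eq} follows from
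the associativity of $\mu$. Since $U_z$ takes $\OO_{u+a(z)}$ to
$\al_z\ot\PP_{u,\xi(z)}\ot\OO_u$, we have
\begin{equation}\label{I-eq}
I_u\simeq(u+a)_*\bigl(\al_z^{-1}\ot\PP^{-1}_{u,\xi(z)}\bigr),
\end{equation}
where $u+a:Z\to A$ is the map $z\mapsto u+a(z)$. For $\eta\in\hat A(k)$ it
follows that
\[
R\Gamma(A,I_u\ot\PP_{\cdot,\eta})\simeq
\int_{z\in Z}\al_z^{-1}\ot\PP_{a(z),\eta}\ot\PP^{-1}_{u,\xi(z)}.
\]
As $u$ and $\eta$ vary, these are all the fibers of the Fourier transform of the
nonzero sheaf $j_*\al^{-1}$. Hence $I_u\ne0$ for some $u$.

\begin{thm}\label{inv-thm}
There is an invariant sheaf $S=S_{Z,\al}$ with $\Hom_Z(S,S)=k$, such that every
invariant sheaf is isomorphic, as an invariant sheaf, to $S^{\oplus m}$ for some
$m\ge0$. One has $\dim\End(S)=|\pi_0(Z)|$ and
\begin{equation}\label{MS-eq}
\MM(S_{Z,\al})\simeq j_*\al^{-1}.
\end{equation}
\end{thm}

\begin{proof}
Take a nonzero cohomology sheaf of some $I_u$, and let $S$ be its quotient by a
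maximal proper invariant subsheaf. Then $S$ is a simple object of the category
of invariant sheaves, so $\Hom_Z(S,S)=k$. The last two assertions follow from
Lemma \ref{count-lem} and \eqref{orth-eq}.

Let $G$ be an invariant sheaf and let $m=\dim\Hom_Z(S,G)$. Since $S$ is simple,
the evaluation map $S^{\oplus m}\to G$ is injective. Let $Q$ be its cokernel. By
\eqref{orth-eq}, we get an exact sequence of sheaves
\[
0\to\MM(S,S^{\oplus m})\to\MM(S,G)\to\MM(S,Q)\to0
\]
whose first two terms are both isomorphic to $(j_*\al^{-1})^{\oplus m}$.
Comparing Hilbert polynomials gives $\MM(S,Q)=0$. Hence $Q=0$ by \eqref{inv-eq}.
\end{proof}

\begin{rems}
1. The first assertion of the theorem determines $S_{Z,\al}$, so this is the
sheaf considered in \cite{P}. The truncation triangles exhibit any invariant
object as an iterated extension of objects $S^{\oplus m_i}[-i]$. This is the
$t$-generation property of \cite[Thm.~2.4.5]{P}.

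\noindent
2. The latter theorem also treats, under an extra hypothesis $(\star)$, the
$(Z,\al)$-invariants in the category $\FF(Y,\be)$ attached to a Lagrangian
subvariety $Y$ of an arbitrary enhanced symplectically selfdual abelian variety
$(X,\BB)$. We do not need this case, but Theorem \ref{inv-thm} classifies these
invariants as well, without $(\star)$. Indeed, the map
\[
X\times X\to X\times\hat X:\ (x_1,x_2)\mapsto
(x_1+x_2,\ \BB_{x_1,\cdot}\ot\BB_{\cdot,x_2})
\]
is an isomorphism under which the standard biextension $\EE$ pulls back to
$\EE^{-1}\boxtimes\EE$. So $Y\times Z$, with the line bundle
$\be_y\ot\al_z\ot\BB_{y,j(z)}$, is a generalized Lagrangian pair for
$X\times\hat X$. Its invariants in $D^b(X)$ are, by definition, the
$(Z,\al)$-invariants in $\FF(Y,\be)$.
\end{rems}

\section{Composition of Lagrangian-invariant functors}

\subsection{Composition of correspondences}

For abelian varieties $A$ and $B$ we identify $X_A\times X_B$ with
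$X_{A\times B}$ by $(a,\xi,b,\eta)\mapsto((a,b),(-\xi,\eta))$. The biextension
$\BB$ then becomes $\BB_A^{-1}\boxtimes\BB_B$. Following \cite{P}, we call a
generalized Lagrangian pair $(j_L:L\to X_A\times X_B,\ \al)$ a
\emph{g-Lag-correspondence} from $X_A$ to $X_B$. It has a kernel $S_{L,\al}$ on
$A\times B$, which defines a functor $\Phi_{L,\al}:D^b(A)\to D^b(B)$. This
functor is called an \emph{LI-functor} if $L$ is an abelian subvariety. We write
$j_L(l)=(l_A,l_B)$.

Let $(M,\be)$ be a g-Lag-correspondence from $X_B$ to $X_C$. Put
$M\circ L=L\times_{X_B}M$, and let $\be\circ\al$ be the restriction of
$\al\boxtimes\be$ to this group. The two copies of $\BB_B$ cancel on $M\circ L$.
Hence the tensor product of the isomorphisms $c$ for $\al$ and $\be$ is such an
isomorphism for $\be\circ\al$, with respect to the map
$j_{M\circ L}:(l,m)\mapsto(l_A,m_C)$. We say that $L$ and $M$ are
\emph{composable} if the homomorphism
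\[
L\times M\to X_B:\ (l,m)\mapsto l_B-m_B
\]
is surjective. Its kernel is $M\circ L$.

\begin{lem}[cf.\ {\cite[Cor.~3.1.4]{P}}]\label{comp-lem}
If $L$ and $M$ are composable, then $(M\circ L,\be\circ\al)$ is a
g-Lag-correspondence from $X_A$ to $X_C$.
\end{lem}

\begin{proof}
Let $(x_A,x_C)$ be a $T$-point of $X_A\times X_C$. By Lemma \ref{ext-lem}, a
trivialization of $\EE^{-1}_{l_A,x_A}\ot\EE_{m_C,x_C}$ over $(M\circ L)_T$ is
the same as a point $x_B\in X_B(T)$ together with a trivialization of
\[
\bigl(\EE^{-1}_{l_A,x_A}\ot\EE_{l_B,x_B}\bigr)\ot
\bigl(\EE^{-1}_{m_B,x_B}\ot\EE_{m_C,x_C}\bigr)
\]
over $(L\times M)_T$. The latter is a pair of trivializations, of the first
factor over $L_T$ and of the second over $M_T$. Thus, multiplying
trivializations and restricting them gives an isomorphism
$L^\perp\times_{X_B}M^\perp\to(M\circ L)^\perp$. Its composition with the
isomorphisms \eqref{lag-eq} for $L$ and $M$ is the map \eqref{lag-eq} for
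$M\circ L$.
\end{proof}

\subsection{Convolution of kernels}\label{conv-sec}

For $K\in D^b(A\times B)$ we regard $\MM(K)$ as a kernel on $X_A\times X_B$.
Explicitly,
\[
\MM(K)_{(a,\xi,b,\eta)}=\int_{u,v}K^\vee_{u,v}\ot K_{u+a,v+b}\ot
\PP^{-1}_{u,\xi}\ot\PP_{v,\eta}\,[g_A+g_B].
\]

\begin{lem}\label{mult-lem}
For all $K\in D^b(A\times B)$ and $K'\in D^b(B\times C)$ one has
\[
\MM(K)\circ_{X_B}\MM(K')\simeq\MM(K\circ_BK').
\]
\end{lem}

\begin{proof}
We omit the tensor signs. The left-hand side, in the variables
$(a,\xi,c,\rho)$, is
\[
\int_{b,\eta}\int_{u,v,v',w}K^\vee_{u,v}\,K_{u+a,v+b}\,K'^{\vee}_{v',w}\,
K'_{v'+b,w+c}\,\PP^{-1}_{u,\xi}\,\PP_{v-v',\eta}\,\PP_{w,\rho}\,[g_A+2g_B+g_C].
\]
The integral over $\eta$ gives $\de(v-v')[-g_B]$. After setting $v'=v$ and
replacing the variable $b$ by $s=v+b$, we are left with
\[
\int_{u,w}\Bigl(\int_vK^\vee_{u,v}\,K'^{\vee}_{v,w}[g_B]\Bigr)
\Bigl(\int_sK_{u+a,s}\,K'_{s,w+c}\Bigr)\PP^{-1}_{u,\xi}\,\PP_{w,\rho}\,
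[g_A+g_C].
\]
The first bracket is $(K\circ_BK')^\vee_{u,w}$ by \eqref{Serre-eq}, and the
second is $(K\circ_BK')_{u+a,w+c}$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Thm.~3.2.11]{P}}]\label{main-thm}
Let $(L,\al)$ and $(M,\be)$ be composable g-Lag-correspondences, from $X_A$ to
$X_B$ and from $X_B$ to $X_C$. Then for some $\la=\la(L,M)\in\Z$,
\[
S_{L,\al}\circ_BS_{M,\be}\simeq S_{M\circ L,\,\be\circ\al}[\la].
\]
Consequently,
$\Phi_{M,\be}\circ\Phi_{L,\al}\simeq\Phi_{M\circ L,\,\be\circ\al}[\la]$.
\end{thm}

\begin{proof}
By Lemma \ref{mult-lem} and \eqref{MS-eq},
\[
\MM(S_{L,\al}\circ_BS_{M,\be})\simeq
(j_{L*}\al^{-1})\circ_{X_B}(j_{M*}\be^{-1}).
\]
By the projection formula, the right-hand side is the push-forward of
$\al_l^{-1}\ot\be_m^{-1}\ot\de(l_B-m_B)$ from $L\times M$ to $X_A\times X_C$.
Since $L$ and $M$ are composable, $\de(l_B-m_B)$ is the structure sheaf of
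$M\circ L$. Using Lemma \ref{comp-lem} and \eqref{MS-eq} once more, we obtain
\[
\MM(S_{L,\al}\circ_BS_{M,\be})\simeq (j_{M\circ L})_*(\be\circ\al)^{-1}\simeq
\MM(S_{M\circ L,\,\be\circ\al}).
\]
Lemma \ref{rec-lem} finishes the proof.
\end{proof}

\subsection{The shift}\label{shift-sec}

Let $\ell$ be a line bundle on an abelian variety $D$, with the associated
homomorphism $\phi_\ell:u\mapsto t_u^*\ell\ot\ell^{-1}$, and let
$D_1=(\ker\phi_\ell)_0$. Numerically, $\ell$ is the pull-back of a nondegenerate
line bundle $\bar\ell$ on $D/D_1$. We put
\[
i^+(\ell)=i(\bar\ell)+\dim D_1,
\]
where $i$ is the index \cite[Sec.~16]{Mum}. This number depends only on
$\phi_\ell$, and is unchanged by positive powers and by pull-back under
isogenies. So it is defined for symmetric elements of $\Hom(D,\hat D)\ot\Q$. By
Kempf's theorem \cite[Thm.~1]{Ke}, if $H^*(D,\ell)\ne0$, then $\ell$ is itself
such a pull-back and $H^*(D,\ell)\simeq H^*(D/D_1,\bar\ell)\ot H^*(D_1,\OO)$.
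Writing $\tp K$ for the highest degree of cohomology of a nonzero complex $K$,
we then have $\tp R\Gamma(D,\ell)=i^+(\ell)$.

\begin{lem}\label{top-lem}
Let $q$ be a homomorphism from a group $Y$ to an abelian variety, with kernel
$F$. Let $\ell$ be a line bundle on $Y$ all of whose translates are numerically
equivalent on $F_0$. If $q_*\ell\ne0$, then $\tp q_*\ell=i^+(\ell|_{F_0})$.
\end{lem}

\begin{proof}
The map $q$ is the composition of the flat map $Y\to Y/F_0$ with a finite map,
and a finite push-forward does not change $\tp$. By Nakayama's lemma, $\tp$ of a
complex is the maximum of $\tp$ over its nonzero derived fibers at closed
points. By base change, the fibers in question are the complexes
$R\Gamma(F_0,t_y^*\ell)$ with $y\in Y(k)$.
\end{proof}

We denote by $p_B$, $p_{\hat B}$, $p_{AB}$, etc., the projections of a
correspondence to $B$, $\hat B$, $A\times B$, etc.

\begin{prop}\label{shift-prop}
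In the situation of Theorem \ref{main-thm}, put $k_L=\dim\ker p_{AB}$,
$k_M=\dim\ker p_{BC}$ and $F=\ker(L\times_BM\to A\times C)$. Then
\[
\la(L,M)=k_L+k_M-i^+\bigl((\al\boxtimes\be)^{-1}|_{F_0}\bigr).
\]
This number depends only on the abelian subvarieties $j_L(L_0)$ and $j_M(M_0)$.
\end{prop}

\begin{proof}
Choose nonzero objects $I_L$ and $I_M$ of the form \eqref{I-eq} for $L$ and $M$.
Up to translations, they are the push-forwards under $p_{AB}$ and $p_{BC}$ of
line bundles $\ell_L$ and $\ell_M$. These line bundles and all their translates
differ from $\al^{-1}$ and $\be^{-1}$ by pull-backs of numerically trivial line
bundles. Since $\La(\al)$ is trivial on $\ker p_{AB}$, Lemma \ref{top-lem} gives
$\tp I_L=k_L$. Likewise $\tp I_M=k_M$. The cohomology sheaves of $I_L$ and $I_M$
are sums of copies of $S_{L,\al}$ and of $S_{M,\be}$. So Theorem \ref{main-thm}
and the truncation triangles show that $I_L\circ_BI_M\neq0$ and
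\[
\tp(I_L\circ_BI_M)=k_L+k_M-\la.
\]
On the other hand, $p_B(l)-p_B(m)$ maps $L\times M$ onto $B$. Therefore, up to
translations, $I_L\circ_BI_M$ is the push-forward to $A\times C$ of the
restriction of $\ell_L\boxtimes\ell_M$ to a coset of $L\times_BM$. By Lemma
\ref{top-lem}, its top degree is $i^+((\al\boxtimes\be)^{-1}|_{F_0})$. This
proves the formula.

On $F\times F$ we have
\begin{equation}\label{form-eq}
\La(\al\boxtimes\be)\simeq(f\times h)^*\PP,\qquad
f(l,m)=p_B(l),\quad h(l,m)=p_{\hat B}(l)-p_{\hat B}(m).
\end{equation}
Thus $\la=k_L+k_M-i^+(-\hat fh)$, with $f$ and $h$ restricted to $F_0$. Up to
isogeny, all these data are determined by $j_L(L_0)$ and $j_M(M_0)$.
\end{proof}

Now let $A=B=C$, and suppose that $L$ and $M$ surject onto both factors of
$X_A\times X_A$. Then $j_M(M_0)$ and $j_L(L_0)$ are the graphs of symplectic
automorphisms $g_1$ and $g_2$ of $X_A$ up to isogeny. We write such an
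automorphism as
$g=\left(\begin{smallmatrix}a(g)&b(g)\\ c(g)&d(g)\end{smallmatrix}\right)$, with
$b(g)\in\Hom(\hat A,A)\ot\Q$.

\begin{cor}[cf.\ {\cite[Thm.~3.2.14]{P}}]\label{cocycle-cor}
The shift is a function $\la(g_1,g_2)$ of $g_1$ and $g_2$, and this function is
a $2$-cocycle. If $b(g_1)$ and $b(g_2)$ are invertible, then
\[
\la(g_1,g_2)=-i^+\bigl(-b(g_1)^{-1}b(g_1g_2)b(g_2)^{-1}\bigr).
\]
\end{cor}

\begin{proof}
The first sentence follows from Proposition \ref{shift-prop} and the
associativity of convolution. If $b(g_1)$ and $b(g_2)$ are invertible, then
$k_L=k_M=0$ and $f:F_0\to A$ is an isogeny. On $F_0$ we have
$p_{\hat B}(l)=d(g_2)b(g_2)^{-1}f$ and $p_{\hat B}(m)=-b(g_1)^{-1}a(g_1)f$.
Hence $hf^{-1}=b(g_1)^{-1}b(g_1g_2)b(g_2)^{-1}$, and we apply \eqref{form-eq}.
\end{proof}

\begin{rem}
In the arXiv text of \cite{P} the corresponding formulas have no minus sign
inside the index. The two versions are exchanged by $(a,\xi)\mapsto(-a,\xi)$,
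that is, by letting translations act through push-forward, as in \cite{O}. For
the functors $T_x$ used here, the sign can be checked on the example $A=C=0$,
$S_{M,\be}=\OO_B$ and $S_{L,\al}=\ell$, an ample line bundle. Here $L$ is the
graph of $-\phi_\ell$, so that $-\hat fh=\phi_\ell$, and the convolution
$R\Gamma(B,\ell)$ does lie in degree $0$.
\end{rem}

\subsection{Decomposition in characteristic zero}\label{dec-sec}

Together with Theorem \ref{main-thm}, the following result writes the
composition of two composable LI-functors in characteristic zero as an explicit
direct sum of LI-functors, shifted by $\la$.

\begin{prop}[cf.\ {\cite[Prop.~2.4.7]{P}}]
Assume that $\cha k=0$. Let $(Z,\al)$ be a generalized Lagrangian pair for
$X=X_A$, let $Y=j(Z_0)$, and let $d$ be the degree of $j_0:Z_0\to Y$. The set
$\Gamma$ of $\ga\in\Pic(Y)$ with $j_0^*\ga\simeq\al|_{Z_0}$ has $d$ elements,
each $(Y,\ga)$ is a Lagrangian pair, and
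\[
S_{Z,\al}\simeq\bigoplus_{\ga\in\Gamma}S_{Y,\ga}^{\oplus m},
\qquad\text{where } m^2d=|\pi_0(Z)|.
\]
\end{prop}

\begin{proof}
Biextensions of abelian varieties have no nontrivial automorphisms, and pull-back
by an isogeny is injective on their isomorphism classes. So $\BB|_{Y\times Y}$
is symmetric, and it is isomorphic to $\La(\ga)$ for every $\ga\in\Gamma$. A
symmetric biextension has the form $\La(\ga_0)$ \cite[Thm.~13.7]{P-ab}. Then
$\al|_{Z_0}\ot j_0^*\ga_0^{-1}\in\Pic^0(Z_0)$, so $\Gamma$ is a coset of
$\ker\hat j_0$ and has $d$ elements. The group $Y^\perp\simeq\widehat{X/Y}$ is
an abelian subvariety of dimension $g$ containing $Y$. Hence $Y^\perp=Y$, and
the pairs $(Y,\ga)$ are Lagrangian.

Put $S=S_{Z,\al}$, $n=|\pi_0(Z)|$ and $G=\bigoplus_{\ga\in\Gamma}S_{Y,\ga}$. By
Theorem \ref{inv-thm}, $\End(S_{Y,\ga})=k$. For
$H=\Hom(S_{Y,\ga},S_{Y,\ga'})$, applying $T_y$ gives
$H\ot\OO_Y\simeq H\ot\ga\ot\ga'^{-1}$, so $H=0$ when $\ga\ne\ga'$. Thus the
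summands of $G$ are indecomposable and pairwise nonisomorphic, and
$\dim\End(G)=d$.

By construction, $U_zG\simeq G$ over $Z_0\times A$. For $x\in j(Z(k))$, the
relation \eqref{comm-eq} shows that $T_x$ is an equivalence from
$(Y,\ga)$-invariant sheaves to $(Y,\ga\ot\EE^{-1}_{\cdot,x})$-invariant sheaves.
As $j_0^*\EE_{\cdot,x}$ is trivial, $T_x$ permutes the summands of $G$. Since
$Z$ is a disjoint union of cosets of $Z_0$, it follows that $G$ is weakly
$(Z,\al)$-invariant.

Proposition \ref{orth-prop} and \eqref{MS-eq} now give
$\MM(S,G^{\oplus n})\simeq\MM(S,S^{\oplus r})$, where $r=\dim\Hom(S,G)$. Apply
\eqref{inv-eq}, restrict to $\{u\}\times A$ for a point $u$ in the support of
$S$, and cancel as in Lemma \ref{rec-lem}. We get
$G^{\oplus n}\simeq S^{\oplus r}$. By the Krull--Schmidt theorem,
$S\simeq G^{\oplus m}$ for some $m$, and then $n=\dim\End(S)=m^2d$.
\end{proof}

\end{document}
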